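\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bth}{\hat{\boldsymbol{\theta}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\KL}{\mathsf{I}}
\newcommand{\Lhat}{\widehat{\Lambda}}
\newcommand{\TWL}{T^{\mathrm{WL}}_b}
\newcommand{\TS}{T^{\mathrm{S}}_b}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\delay}[1]{\mathcal{D}^{\btheta}(#1)}
\newcommand{\MSE}[1]{\mathsf{MSE}_{\btheta}(#1)}

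\begin{document}

\title{A Short Proof of the Delay Bounds for Quickest Change Detection with an Estimated Gaussian Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quickest detection of an unknown mean shift in multiple Gaussian data streams is considered. Halme, Veeravalli and Koivunen bounded the worst-case delay of the window-limited CuSum test in terms of the mean square error of the estimator used in the test. A short, self-contained proof of their non-asymptotic bound is given, with the same hypotheses and the same constants. The proof sums a single one-step inequality, which follows from completing a square and integrating by parts. It needs no auxiliary stopping time, Wald's identity, Mills ratio estimate, or optimization over the value of the estimator. The same inequality, together with those of Markov and Chebyshev, also yields their second-order delay bound for the Shiryaev-Roberts-Robbins-Siegmund test.
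\end{abstract}

\begin{IEEEkeywords}
Sequential change detection, window-limited CuSum, overshoot, James-Stein estimator, average detection delay
\end{IEEEkeywords}

\section{Introduction}

Many monitoring systems must raise an alarm soon after the distribution of their data changes, while seldom raising one beforehand. Quickest change detection is the study of this tradeoff; see \cite{TNB} for a general account. We consider $K$ independent Gaussian streams whose mean vector moves, at an unknown time, to an unknown value $\btheta$.

One way to cope with the unknown $\btheta$ is to score each observation using an estimate computed from earlier ones. This approach goes back to Robbins and Siegmund \cite{RS}. It underlies the Shiryaev-Roberts-Robbins-Siegmund (SRRS) test of Lorden and Pollak \cite{LP}, the online learning procedures of \cite{CAO}, and the window-limited CuSum (WL-CuSum) test of Xie, Moustakides and Xie \cite{XMX}. Shrinkage estimates were brought into such tests by Wang and Mei \cite{WM}.

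Halme, Veeravalli and Koivunen \cite{HVK} proved that the delays of the WL-CuSum and SRRS tests obey bounds in which the estimator appears only through its mean square error (MSE). These bounds are the basis of their case for the James-Stein estimator. Their main result, \cite[Thm.~1]{HVK}, is the non-asymptotic bound for the WL-CuSum test. Its proof takes the false alarm bound and the reduction to a change at time one from \cite{XMX}, passes to an auxiliary statistic without resets, and applies Wald's identity. The overshoot of the threshold is then bounded in four steps: a formula for the truncated normal mean, monotonicity in the truncation level, an inequality for the Mills ratio, and a maximization over the norm of the estimate.

We know of no other proof of this bound. For general models, \cite{XMX} and the recent work of Lee and Xie \cite{LX} control the overshoot by second moments, which leaves a remainder growing like the square root of the threshold. Halme, Poor and Koivunen \cite{HPK} obtain a constant overshoot for their predictive mixture test by assuming that the increments have bounded mean excess, a type of condition that originates with Wald \cite{WALD}.

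The contributions of this paper are as follows:
\begin{enumerate}
\item We replace the four-step overshoot calculation with one pointwise inequality and one integration by parts (Lemma~\ref{lem:step}).
\item We obtain \cite[Thm.~1]{HVK} by summing the resulting one-step bound along the WL-CuSum statistic itself. The sum treats all change-points and all pre-change histories at once, and finiteness of the delay need not be known in advance.
\item We derive the SRRS bound \cite[Thm.~2]{HVK} from the same lemma. The argument in \cite{HVK} quotes a first-order result from \cite{LP} and adapts a tail estimate from \cite{RS}. Ours uses neither.
\end{enumerate}

The theorems and their constants are due to \cite{HVK}, and several ingredients of our proofs are also not new. Shifting an indicator by one window length to gain independence is the device of \cite{XMX}, used again in \cite{HVK,LX}. Bounding a hitting time by the drift of a potential is the classical method of Foster \cite{FOSTER}. The integration by parts is a case of Stein's identity \cite{STEIN}, and it also lies behind the Mills ratio bounds of \cite{BIRNBAUM,SAMPFORD}. Comparing a detection rule with repeated one-sided tests goes back to Lorden \cite{LORDEN}.

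Section~\ref{sec:prelim} sets up the problem and the two tests. Section~\ref{sec:main} proves the one-step inequality and the WL-CuSum bound, and then turns to the SRRS bound, whose proof is in the Appendix. Section~\ref{sec:conc} concludes.
\smallskip

\noindent\textbf{Notation.} An estimator $\bth$ is a measurable map from finite samples to $\mathbb{R}^K$. We write $\bth_{t,n}\coloneqq\bth(\bX_t,\ldots,\bX_{n-1})$ for $t<n$, and $\bth_{t,t}\coloneqq\bzero$. Also, $x^+=\max(x,0)$ and $m\wedge n=\min(m,n)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem formulation}

The observations $\bX_1,\bX_2,\ldots\in\mathbb{R}^K$ are independent and generate the filtration $\{\calF_n\}$. Under $\Pb_\nu^{\btheta}$, the law of $\bX_n$ is $\calN(\bzero,\mathbf{I})$ for $n<\nu$ and $\calN(\btheta,\mathbf{I})$ for $n\ge\nu$, where $\btheta\neq\bzero$. Under $\Pb_\infty$ there is no change. Throughout,
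\[
\KL\coloneqq\tfrac12\norm{\btheta}^2,\qquad
\MSE{\bth_{1,n+1}}\coloneqq\Ex_1^{\btheta}\norm{\bth_{1,n+1}-\btheta}^2 .
\]
Thus $\KL$ is the Kullback-Leibler divergence between the post- and pre-change laws.

\noindent\textbf{False Alarm Criterion.} A stopping time $T$ is required to have average run length (ARL) $\Ex_\infty(T)\ge\gamma$, for a given $\gamma\ge1$.

\noindent\textbf{Delay Criterion.} We use Lorden's worst-case delay \cite{LORDEN},
\[
\delay{T}\coloneqq\sup_{\nu\ge1}\ \operatorname{ess\,sup}\ \Ex_\nu^{\btheta}\big((T-\nu+1)^+\mid\calF_{\nu-1}\big).
\]

\subsection{Review of existing procedures}

Both tests are built from the log-likelihood ratio of $\calN(\ba,\mathbf{I})$ to $\calN(\bzero,\mathbf{I})$,
\begin{equation}\label{eq:ell}
\ell(\ba,\bX)\coloneqq\ba^\top\bX-\tfrac12\norm{\ba}^2
=\KL-\tfrac12\norm{\ba-\btheta}^2+\ba^\top(\bX-\btheta).
\end{equation}
The WL-CuSum test \cite{XMX} with window size $w\ge1$ and threshold $b\ge0$ starts from $S_w=0$ and is defined by
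\[
S_n\coloneqq S_{n-1}^++\ell(\bth_{n-w,n},\bX_n)\quad(n>w),\qquad
\TWL\coloneqq\inf\{n>w:S_n>b\}.
\]
The SRRS test \cite{LP} is defined by
\[
\Lhat_{t,n}\coloneqq\sum_{k=t}^n\ell(\bth_{t,k},\bX_k),\qquad
R_n\coloneqq\sum_{t=1}^ne^{\Lhat_{t,n}},\qquad
\TS\coloneqq\inf\{n\ge1:R_n>e^b\}.
\]
False alarms are controlled by a standard martingale argument (see, e.g., \cite{TNB,XMX}), which we include for completeness.

\begin{lemma}\label{lem:arl}
For any estimator, $\Ex_\infty(\TWL)\ge e^b$ and $\Ex_\infty(\TS)\ge e^b$.
\end{lemma}
\begin{proof}
Each test is the first time $T$ that a process $G_n\ge0$ with $G_0=0$ exceeds $e^b$. For WL-CuSum take $G_n=e^{S_n}$ if $n>w$ and $G_n=0$ otherwise, and for SRRS take $G_n=R_n$. Since $\Ex_\infty e^{\ell(\ba,\bX_n)}=1$ for every $\ba$, in both cases $\Ex_\infty(G_n\mid\calF_{n-1})\le G_{n-1}+1$. Hence
\[
e^b\,\Pb_\infty(T\le n)\le\Ex_\infty(G_{n\wedge T})\le\Ex_\infty(T).
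\]
Either $\Ex_\infty(T)=\infty$, or the left side tends to $e^b$ as $n\to\infty$.
\end{proof}

\subsection{The James-Stein estimator}

Let $P$ be the orthogonal projection onto a subspace $\bbV\subset\mathbb{R}^K$ of dimension $d<K-2$, and let $\bar\bX$ be the mean of $n$ observations. The positive-part James-Stein estimator with target $\bbV$ is
\begin{equation}\label{eq:JS}
P\bar\bX+\left(1-\frac{K-d-2}{n\norm{\bar\bX-P\bar\bX}^2}\right)^{+}(\bar\bX-P\bar\bX).
\end{equation}
Its MSE is smaller than $K/n$, the MSE of $\bar\bX$, for every $\btheta$, and is at most $(d+2)/n$ for $\btheta\in\bbV$ \cite{JS,FSW}. These facts serve only to specialize the two theorems below, which hold for general estimators and all $K\ge1$.

\section{Delay bounds from a one-step inequality}\label{sec:main}

By \eqref{eq:ell}, a post-change observation scored with the estimate $\ba$ has mean score $\KL-\frac12\norm{\ba-\btheta}^2$. If the statistic were bounded, this drift would limit the time it can run. We therefore replace every value above the threshold by a single constant, using the nondecreasing function
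\[
\Psi(y)\coloneqq\begin{cases}y,&y\le b,\\ b+\KL+2,&y>b.\end{cases}
\]
The next lemma says that no drift is lost by doing so, whatever the estimate.

\begin{lemma}[One-step inequality]\label{lem:step}
Let $\bX\sim\calN(\btheta,\mathbf{I})$. For all $\ba\in\mathbb{R}^K$ and $x\le b$,
\begin{equation}\label{eq:step}
\Ex\,\Psi\big(x+\ell(\ba,\bX)\big)\ge x+\KL-\tfrac12\norm{\ba-\btheta}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $Y=x+\ell(\ba,\bX)$. The right side of \eqref{eq:step} is $\Ex Y$, so the claim is that
\begin{equation}\label{eq:over}
\Ex\big[(Y-b)\ind{Y>b}\big]\le(\KL+2)\,\Pb(Y>b).
\end{equation}
This is trivial for $\ba=\bzero$. Otherwise let $s=\norm{\ba}$, $\mu=\ba^\top\btheta/s$ and $Z=\ba^\top(\bX-\btheta)/s$, so that $\mu^2\le2\KL$ and $Z$ has the standard normal density $\varphi$. Then
\[
Y-b=sD,\qquad\text{where}\quad D=Z-z,\quad z=\frac s2-\mu+\frac{b-x}{s}.
\]
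Since $x\le b$, we have $s\le2(z+\mu)=2(Z+\mu-D)$. Thus, on the event $\{Y>b\}=\{D>0\}$,
\begin{equation}\label{eq:pointwise}
Y-b\ \le\ 2ZD+2D(\mu-D)\ \le\ 2ZD+\tfrac12\mu^2\ \le\ 2ZD+\KL .
\end{equation}
Integration by parts gives
\[
\Ex\big[ZD\ind{D>0}\big]=\int_z^\infty(u-z)\,u\varphi(u)\,du=\int_z^\infty\varphi(u)\,du=\Pb(D>0),
\]
so integrating \eqref{eq:pointwise} over $\{D>0\}$ yields \eqref{eq:over}.
\end{proof}

\begin{Remark}
Inequality \eqref{eq:over} is the overshoot bound found in \cite{HVK}. The saving comes from the estimate $s\le2(z+\mu)$, which eliminates $\norm{\ba}$ before any expectation is taken, so that nothing is left to optimize. In \eqref{eq:pointwise}, the completed square contributes the term $\KL$ of the constant, and $2ZD$ contributes the term $2$.
\end{Remark}

\subsection{The WL-CuSum test}

\begin{Theorem}[{\cite[Thm.~1]{HVK}}]\label{thm:WL}
Let $b=\log\gamma$, and assume that $\KL-\frac12\MSE{\bth_{1,w+1}}>0$. Then $\Ex_\infty(\TWL)\ge\gamma$ and
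\begin{equation}\label{eq:WL}
\delay{\TWL}\le\frac{b+(w+1)\KL+2}{\KL-\frac12\MSE{\bth_{1,w+1}}}.
\end{equation}
\end{Theorem}
\begin{proof}
The ARL bound is Lemma~\ref{lem:arl}. For the delay, fix $\nu$ and arbitrary values of $\bX_1,\ldots,\bX_{\nu-1}$, and let $\Pb$ and $\Ex$ refer to $\Pb_\nu^{\btheta}$ given these values. Write $T=\TWL$, $M=\MSE{\bth_{1,w+1}}$ and
\[
q_n=\Pb(T\ge n),\qquad V_n=\Psi(S^+_{n\wedge T})\in[0,\,b+\KL+2].
\]

Let $n\ge\nu+w$ and $\varepsilon_n=\norm{\bth_{n-w,n}-\btheta}^2$. If $T<n$, then $V_n=V_{n-1}$. If $T\ge n$, then $V_{n-1}=S_{n-1}^+\le b$ and $V_n\ge\Psi(S_n)$. Lemma~\ref{lem:step}, applied given $\calF_{n-1}$, therefore gives the first inequality in
\begin{equation}\label{eq:drift}
\Ex V_n-\Ex V_{n-1}\ \ge\ \Ex\big[(\KL-\tfrac12\varepsilon_n)\ind{T\ge n}\big]\ \ge\ \KL\,q_n-\tfrac12M\,q_{n-w}.
\end{equation}
For the second, enlarge $\{T\ge n\}$ to $\{T\ge n-w\}\in\calF_{n-w-1}$ in the term containing $\varepsilon_n$. This event is independent of $\varepsilon_n$, which is a function of the post-change observations $\bX_{n-w},\ldots,\bX_{n-1}$ and has mean $M$.

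Now take $L\ge\nu$, put $Q_L=\sum_{n=\nu}^Lq_n$, and sum \eqref{eq:drift} over $\nu+w\le n\le L+w$. The left side telescopes and each $q_n$ is at most one, so
\[
b+\KL+2\ \ge\ \KL\,(Q_L-w)-\tfrac12M\,Q_L .
\]
Hence $Q_L$ is at most the right side of \eqref{eq:WL}. Finally, $Q_L\uparrow\Ex(T-\nu+1)^+$ as $L\to\infty$.
\end{proof}

The bound \eqref{eq:WL} increases with the MSE. It is therefore smaller for the estimator \eqref{eq:JS} than for the sample mean whenever it applies to the latter, as observed in \cite{HVK}.

\subsection{The SRRS test}

Lemma~\ref{lem:step} places no restriction on the estimate, so it applies equally to the growing windows of the SRRS test.

\begin{Theorem}[{\cite[Thm.~2]{HVK}}]\label{thm:SRRS}
Let $b=\log\gamma$, and assume that for some constant $\kappa=\kappa(\btheta)$,
\begin{equation}\label{eq:mse}
\MSE{\bth_{1,n+1}}\le\kappa/n\qquad\text{for all }n\ge1.
\end{equation}
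Then $\Ex_\infty(\TS)\ge\gamma$ and, as $\gamma\to\infty$,
\begin{equation}\label{eq:SRRS}
\delay{\TS}\le\frac{\log\gamma}{\KL}+\frac{\kappa\log\log\gamma}{2\KL}+O(1),
\end{equation}
where the $O(1)$ term depends only on $\KL$ and $\kappa$.
\end{Theorem}
\begin{proof}
See the Appendix.
\end{proof}

The James-Stein upper bounds of \cite[Cor.~1]{HVK} follow at once.

\begin{Corollary}
For the estimator \eqref{eq:JS}, the bound \eqref{eq:SRRS} holds with $\kappa=d+2$ if $\btheta\in\bbV$, and with $\kappa=K$ otherwise.
\end{Corollary}
\begin{proof}
The risk bounds stated after \eqref{eq:JS} give \eqref{eq:mse} with these values of $\kappa$.
\end{proof}

\begin{Remark}
Our proof of Theorem~\ref{thm:SRRS} uses several starting times $t$ in the statistic $R_n$. Under \eqref{eq:mse} alone, one starting time is not enough. For a given $\btheta$, take decreasing events $A_n$ determined by $\bX_1$ with $\Pb_1^{\btheta}(A_n)=1/n$. Let $\bth_{1,n+1}$ be $\bzero$ on $A_n$ and the sample mean elsewhere. Then \eqref{eq:mse} holds with $\kappa=K+2\KL$. However, $\Lhat_{1,1}=\cdots=\Lhat_{1,n}=0$ on $A_n$, so $\inf\{n:\Lhat_{1,n}>b\}$ has infinite mean under $\Pb_1^{\btheta}$.
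\end{Remark}

\section{Conclusion}\label{sec:conc}

We have derived both delay bounds of \cite{HVK} from one inequality about a single Gaussian observation. For the WL-CuSum test, the rest of the delay analysis is a telescoping sum. That sum uses the Gaussian model only through Lemma~\ref{lem:step}, so an analogue of the lemma for another family of distributions would give an analogue of Theorem~\ref{thm:WL} by the same argument.

\appendix[Proof of Theorem~\ref{thm:SRRS}]

The ARL bound is Lemma~\ref{lem:arl}. For the delay, let $b$ be large and $m=\lceil3b/\KL\rceil$, and let $\Pb$ and $\Ex$ refer to $\Pb_1^{\btheta}$. Write $\Lhat_n=\Lhat_{1,n}$ with $\Lhat_0=0$, and $\varepsilon_n=\norm{\bth_{1,n}-\btheta}^2$. For $j\in\{0,m\}$ put
\[
H_j=\sum_{n=j+1}^{j+m}\Ex\,\varepsilon_n,\qquad
\rho_j=\Pb\big(\Lhat_{j+m}-\Lhat_j\le b\big).
\]
Since $\varepsilon_1=2\KL$ and $\Ex\,\varepsilon_n\le\kappa/(n-1)$ for $n\ge2$,
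\begin{equation}\label{eq:H}
H_0\le\kappa\log b+O(1),\qquad H_m\le\kappa .
\end{equation}

We first bound $\rho_j$. By \eqref{eq:ell},
\[
\Lhat_{j+m}-\Lhat_j=m\KL-\frac12\sum_{n=j+1}^{j+m}\varepsilon_n+\sum_{n=j+1}^{j+m}\bth_{1,n}^\top(\bX_n-\btheta).
\]
The last sum consists of martingale differences with variances $\Ex\norm{\bth_{1,n}}^2\le4\KL+2\,\Ex\,\varepsilon_n$. As $m\KL\ge3b$, the left side can be at most $b$ only if $\frac12\sum\varepsilon_n\ge b$ or the last sum is at most $-b$. The inequalities of Markov and Chebyshev give $\rho_j\le H_j/(2b)+(4m\KL+2H_j)/b^2$, and so by \eqref{eq:H},
\begin{equation}\label{eq:rho}
\rho_0=O\!\left(\frac{\log b}{b}\right),\qquad\rho_m=O\!\left(\frac1b\right).
\end{equation}

Next, define a \emph{trial} that follows $\Lhat_n$ until the first time $\tau$ at which
\[
\Lhat_n>b,\qquad\text{or}\quad n=m\text{ and }\Lhat_m\le0,\qquad\text{or}\quad n=2m .
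\]
The trial succeeds if $\Lhat_\tau>b$; let $p$ be the probability of this. A failed trial has $\Lhat_m\le b$, so $p\ge1-\rho_0$. A failed trial with $\Lhat_\tau>0$ has $\tau=2m$, $\Lhat_m>0$ and $\Lhat_{2m}\le b$, which happens with probability at most $\rho_m$. Therefore
\[
\Ex\,\Psi(\Lhat_\tau)\le p\,(b+\KL+2)+b\rho_m .
\]
On the other hand, $\Lhat_{n-1}\le b$ on $\{\tau\ge n\}$. Applying Lemma~\ref{lem:step} given $\calF_{n-1}$ and summing over $n$ gives
\[
\Ex\,\Psi(\Lhat_\tau)\ge\sum_{n=1}^{2m}\Ex\big[(\KL-\tfrac12\varepsilon_n)\ind{\tau\ge n}\big]\ge\KL\,\Ex\tau-\tfrac12(H_0+H_m).
\]
Combining these two bounds with \eqref{eq:H} and \eqref{eq:rho},
\begin{equation}\label{eq:trial}
\frac{\KL\,\Ex\tau}{p}\le b+\KL+2+\frac{b\rho_m+\frac12(H_0+H_m)}{1-\rho_0}\le b+\frac\kappa2\log b+O(1).
\end{equation}

Finally, for a change at any time $\nu$, run trials back to back from time $\nu$ on. A trial beginning at time $t$ follows $\Lhat_{t,n}$, with its time counted from $t$, and uses only $\bX_t,\bX_{t+1},\ldots$. Under $\Pb_\nu^{\btheta}$ the trials are thus i.i.d.\ and independent of $\calF_{\nu-1}$. Since $R_n\ge e^{\Lhat_{t,n}}$, the SRRS test has stopped by the end of the first successful trial. The $k$th trial is needed only if the previous $k-1$ fail, an event that has probability $(1-p)^{k-1}$ and is independent of the length of the $k$th trial. Hence
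\[
\delay{\TS}\le\sum_{k\ge1}(1-p)^{k-1}\,\Ex\tau=\frac{\Ex\tau}{p},
\]
and \eqref{eq:SRRS} follows from \eqref{eq:trial}. \hfill$\square$

\end{document}
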